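\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\im}{Im}

\title{Thick points of planar random walk and Brownian\\ multiplicative chaos: a short proof}
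\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jego proved that the thick points of planar simple random walk, run until it leaves a domain,
converge to Brownian multiplicative chaos, and that this chaos is determined by its mean, a spatial
Markov property, independence and the absence of atoms. We give a short proof of both theorems for
every subcritical thickness level.

The proof rests on an elementary inequality: a random measure whose distant parts are conditionally
uncorrelated is close to its conditional mean, up to an error governed by the mass of its square near
the diagonal. For thick points, we bound this mass by applying optional stopping to three explicit
supermartingales. The same argument constructs the chaos, so no earlier result about it is used.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

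Erd\H{o}s and Taylor \cite{ET60} placed the largest number of visits that an $n$-step planar random
walk pays to one site between two multiples of $(\log n)^2$. Dembo, Peres, Rosen and Zeitouni
\cite{DPRZ01} identified the correct multiple. They also found the growth exponent of the number of
thick points, the sites whose local time is a given fraction of the maximum. In the continuum, a random
measure carried by the thick points of Brownian motion was built by Bass, Burdzy and Khoshnevisan
\cite{BBK94} for small thickness, and by A\"id\'ekon, Hu and Shi \cite{AHS20} and Jego \cite{Jeg20}
for all subcritical thicknesses. It is known as Brownian multiplicative chaos.

In \cite{Jeg23}, Jego characterised the law of this measure by four axioms and deduced that it is the
scaling limit of the thick points of the walk. This limit is an input to the study of the Brownian loop
soup in \cite{ABJL23}. It differs from the Gaussian chaos that appears when the walk runs for a time
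comparable to the cover time \cite{AB22}.

The aim of this paper is to prove the two main theorems of \cite{Jeg23} by one short argument. We state
the scaling limit first, then define the chaos and state its characterisation.

Throughout, $a\in(0,2)$ is fixed. A \emph{nice domain} is a bounded simply connected domain whose
boundary consists of finitely many analytic arcs. A boundary point is \emph{nice} if the boundary is an
analytic arc near it; on a slit, the point comes with a choice of side.

\subsection{Scaling limit of the thick points}

Let $U$ be a nice domain and $x_0\in U$. Let $U_N$ be the set of vertices of $\Z^2\cap NU$ that are
joined to $\floor{Nx_0}$ by a lattice path staying at distance at least $1$ from $\partial(NU)$, and
let $\partial U_N$ consist of the vertices of $U_N$ with a neighbour outside $U_N$. Run a continuous
time simple random walk with jump rate one from $\floor{Nx_0}$ until it hits $\partial U_N$, and let
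$t_v$ be the time it spends at $v$. With $\gamma_{\rm EM}$ the Euler--Mascheroni constant, put
\[
g=\frac2\pi,\qquad c_0=\frac{2\gamma_{\rm EM}+\log 8}{\pi},\qquad
\mu^{U,a}_{x_0;N}=\frac{\log N}{N^{2-a}}\sum_{v\in\Z^2}\ind{t_v\ge ga\log^2N}\,\delta_{v/N}.
\]
Given a nice point $z\in\partial U$, let $\mu^{U,a}_{x_0,z;N}$ be the same measure for the walk
conditioned to stop at $z_N$, where $z_N\in\partial U_N$ is any possible stopping point with
$z_N/N\to z$.

\begin{theorem}[{\cite[Theorem 1.1]{Jeg23}}]\label{th:conv}
As $N\to\infty$, $\mu^{U,a}_{x_0;N}$ converges in law to $e^{c_0a/g}\Mc^{U,a}_{x_0}$ for the weak
topology on $U$, and $\mu^{U,a}_{x_0,z;N}$ converges in law to $e^{c_0a/g}\Mc^{U,a}_{x_0,z}$ for the
vague topology on $U$.
\end{theorem}

The limits are defined next. The proof also gives convergence in $L^1$ under any coupling in which the
rescaled walks converge to the Brownian path; see Remark \ref{rem:joint}.

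\subsection{Brownian multiplicative chaos}

A \emph{triple} $s=(D_s,x_s,z_s)$ consists of a nice domain, a starting point $x_s\in D_s$, and an exit
point $z_s$, which is either a nice point of $\partial D_s$ or the symbol $*$. Let $\P_s$ be the law of
Brownian motion $B$ started at $x_s$, stopped at its exit time $\tau$ from $D_s$, and conditioned to exit
at $z_s$. If $z_s=*$ there is no conditioning and we call the path \emph{free}. Different triples are
given independent paths. The local time of the circle $\partial D(x,\eps)$ is
\[
L^s_{x,\eps}=\liminf_{j\to\infty}\ \frac j2\int_0^\tau\ind{||B_t-x|-\eps|\le1/j}\,dt,
\]
and is set to zero if $D(x,\eps)\not\subset D_s$. For a finite set $S$ of triples (always nonempty),
write $D_S=\bigcap_{s\in S}D_s$ and
\[
\Mc_{S,\eps}(dx)=|\log\eps|\,\eps^{-a}\,
\mathbf 1\Big\{\sum_{s\in S}L^s_{x,\eps}\ge2a\eps|\log\eps|^2,\ \ L^s_{x,\eps}>0\text{ for all }s\in S\Big\}\,dx .
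\]

\begin{proposition}\label{prop:exist}
As $\eps\to0$, $\Mc_{S,\eps}$ converges in probability, for the weak topology, to a finite random
measure $\Mc_S$ carried by $D_S$.
\end{proposition}

This is due to \cite{Jeg20} for one path and to \cite{Jeg23} for several. We reprove it along the way.
The measures in Theorem \ref{th:conv} are $\Mc^{U,a}_{x_0}=\Mc_{\{(U,x_0,*)\}}$ and
$\Mc^{U,a}_{x_0,z}=\Mc_{\{(U,x_0,z)\}}$.

\subsection{Characterisation of the chaos}

Let $\CR(x,D)$ be the conformal radius, $G^D(x,y)\sim-\log|x-y|$ the Green function and $H^D(x,z)$ the
Poisson kernel, with $H^D(\cdot,*)=1$. For $\alpha\ge0$ put
\[
\psi^\alpha_s(x)=\CR(x,D_s)^\alpha\,G^{D_s}(x_s,x)\,\frac{H^{D_s}(x,z_s)}{H^{D_s}(x_s,z_s)}\,\ind{x\in D_s}.
\]
We convolve such functions in the variable $\alpha$, by
$(\psi*\tilde\psi)^\alpha=\int_0^\alpha\psi^{\alpha-t}\tilde\psi^{t}\,dt$, and we let $\psi_S$ be the
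convolution of the $\psi_s$, $s\in S$. Thus $\psi^a_S(x)$ is the integral of $\prod_s\psi_s^{a_s}(x)$
over the simplex $\{\sum_s a_s=a\}$.

Let $\Sc$ be the collection of finite sets of triples whose exit points are distinct and different from
$*$. Consider the following properties of a process $(\mu_S)_{S\in\Sc}$ of finite Borel measures on $\C$.
\begin{enumerate}
\item[(P1)] (Mean) $\E[\mu_S(dx)]=\psi^a_S(x)\,dx$.
\item[(P2)] (Markov property) Let $s=(D,x_0,z)\in S\in\Sc$ and let $D'\subset D$ be a nice domain
containing $x_0$. Independently of the process, let $Y$ be the exit point from $D'$ of a path of law
$\P_s$, and put $s'=(D',x_0,Y)$, $s''=(D,Y,z)$. The law of the family $(\mu_T)_{T\subset S}$ is
unchanged if, for every $T\ni s$, we replace $\mu_T$ by
\[
\mu_{T_0\cup\{s'\}}+\mu_{T_0\cup\{s''\}}+\mu_{T_0\cup\{s',s''\}},\qquad T_0=T\setminus\{s\}.
\]
\item[(P3)] (Independence) If $S\cap S'=\varnothing$, then $\mu_S$ and $\mu_{S'}$ are independent.
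\item[(P4)] (No atoms) Each $\mu_S$ is almost surely non-atomic.
\end{enumerate}
For (P2) to make sense, the laws are understood to depend measurably on the starting and exit points,
and the terms containing $s''$ are zero when $Y=z$.

\begin{theorem}[{\cite[Theorem 1.5]{Jeg23}}]\label{th:char}
The process $(\Mc_S)_{S\in\Sc}$ satisfies \textup{(P1)--(P4)}. Any process $(\mu_S)_{S\in\Sc}$ satisfying
\textup{(P1)--(P4)} has the same law, that is, $(\mu_T)_{T\subset S}$ and $(\Mc_T)_{T\subset S}$ have the
same law for every $S\in\Sc$.
\end{theorem}

\begin{remark}
Equality in law has to be read in this way. Three paths with a common exit point can be made pairwise
but not mutually independent without violating any axiom, since no $S\in\Sc$ contains two of them. If
equal exit points are allowed in the definition of $\Sc$, our proof is unchanged and determines all
finite-dimensional marginals.
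\end{remark}

\begin{remark}
It is suggested in \cite{Jeg23} that (P4) might be superfluous. It is not. Given the Brownian paths, let
the $\mu_S$ be independent Poisson point processes with intensities $\Mc_S$ (compare the atomic chaos of
\cite{BJRV13}). Properties (P1) and (P3) are inherited from $\Mc$, and so is (P2), by superposition.
\end{remark}

\subsection{Outline of proofs}

Cut each path at its successive exits from small discs, and call the sequence of exit points its
\emph{skeleton}. Given the skeleton, distant parts of the measure are uncorrelated, and the conditional
mean is an explicit function $\Phi$ of the skeleton. Lemma \ref{lem:key} shows that the measure is then
close to $\Phi$, provided its square puts little mass near the diagonal. For a process satisfying the
axioms, this proviso is exactly (P4), and uniqueness follows in Section \ref{sec:char}.

Section \ref{sec:conv} applies the same lemma directly to the thick points of the walk and of Brownian
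motion, which we treat together. Both are close to the same $\Phi$, up to a constant factor, and this
proves Theorem \ref{th:conv}. The required bound near the diagonal is proved in Section \ref{sec:diag}.
Appendix \ref{app} checks the axioms for $\Mc$ and is not needed for Theorem \ref{th:conv}.

The proof in \cite{Jeg23} takes a longer route. It extracts a subsequence along which uncountably many
discrete measures converge, verifies the axioms for the limit by means of an excursion count, and
invokes uniqueness. Uniqueness is proved with a well-chosen direction of slicing, a Cantor set and the
reverse Jensen inequality of Biskup and Louidor \cite{BL19}. Existence goes through intersection
measures and the second moment analysis of \cite{Jeg20}. None of these steps is needed here.

Several ideas are borrowed. Conditioning on a skeleton, and the martingale behind Lemma \ref{lem:mean},
come from \cite{AHS20,Jeg23}. Discarding points that are too thick at some scale is the method of
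Berestycki \cite{Ber17}, adapted to local times in \cite{Jeg20}. Shamov \cite{Sha16} exploits the fact
that a second moment measure may blow up near the diagonal without charging it. The martingale
\eqref{eq:Z} is the classical one of Donsker and Varadhan \cite{DV75}. Our contribution is Lemma
\ref{lem:key}, its direct application to the walk, and the argument of Section \ref{sec:diag}.

\subsection{Notations and classical inputs}

We write $\scal{\mu,f}=\int f\,d\mu$. Constants $C$ and $O(1)$ may depend on $a$, on the triples and on a
given compact set, but never on $N$, $\eps$, or the variables $x,y,k,\eta$. Besides Donsker's theorem, we
use three standard facts about the walk.
\begin{enumerate}
\item[(I1)] The potential kernel $\mathfrak a$ satisfies $\mathfrak a(0)=0$,
$\Delta\mathfrak a=\mathbf 1_{\{0\}}$, where $\Delta$ is the generator of the walk, and
$\mathfrak a(v)=g\log|v|+c_0+O(|v|^{-2})$ \cite[Section 4.4]{LL10}.
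\end{enumerate}
In the next two, $D$ is either a nice domain discretised like $U$, or a disc, in which case the walk is
stopped when it leaves $ND$. Let $G_N(u,v)$ be the expected time spent at $v$, and $H_N(u,v)$ the
probability of stopping at $v$, for the walk started at $u$. Let $u_N/N\to u\in D$ and $v_N/N\to v\in D$.
\begin{enumerate}
\item[(I2)] $G_N(u_N,v_N)\to gG^D(u,v)$ if $u\ne v$, and $G_N(v_N,v_N)-g\log N\to g\log\CR(v,D)+c_0$;
see \cite[Theorem 1.17]{Bis20}.
\item[(I3)] If the $z_N$ are possible stopping points and $z_N/N$ tends to a nice point $z$, then
$H_N(u_N,z_N)/H_N(v_N,z_N)\to H^D(u,z)/H^D(v,z)$, locally uniformly in $u$ and $v$; see
\cite[Proposition 2.2]{LSW04} or \cite[Theorem 3.13]{CS11}.
\end{enumerate}

We also record two properties of $q(u,x)=G^D(u,x)H^D(x,z)/H^D(u,z)$:
\begin{equation}\label{eq:q}
q(u,x)\le G^D(u,x)+2,\qquad q(u,x)\to0\ \text{ as }u\to z\ \ (\text{as }u\to\partial D\text{ if }z=*).
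\end{equation}
These are clear if $z=*$. Otherwise, by conformal invariance, take $D$ to be the upper half-plane and
$z=\infty$. Then $q=G^D\im x/\im u$ and $G^D=\log(|u-\bar x|/|u-x|)$. The first claim follows from
$G^D\le2\im u/|u-x|$, and the second from $G^D\le2\im u\im x/|u-x|^2$. In particular $\psi^a_S$ is
integrable.

\section{Characterisation: proof of uniqueness in Theorem \ref{th:char}}\label{sec:char}

\subsection{An inequality for random measures}

For a random measure $\mu$, a compact set $K$ and $\eta>0$, define
\[
e_\eta(\mu,K)=\E\sqrt{\mu\otimes\mu\,\{(x,y)\in K^2:|x-y|\le\eta\}}.
\]

\begin{lemma}\label{lem:key}
Let $\nu\le\mu$ be random measures with $\E\mu(K)<\infty$, and let $f:\C\to[0,1]$ be measurable and
vanish off $K$. Let $\Gc$ be a $\sigma$-algebra, put $\Psi=\E[\scal{\nu,f}\mid\Gc]$, and assume that
\begin{equation}\label{eq:uncorr}
\E\Big[\iint_{|x-y|>\eta}f(x)f(y)\,\nu(dx)\nu(dy)\ \Big|\ \Gc\Big]\le\Psi^2 .
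\end{equation}
Then, with $e=e_\eta(\mu,K)$, every integrable random variable $\Phi$ satisfies
\[
\E|\scal{\mu,f}-\Phi|\le\E[\scal{\mu,f}-\Phi]+2\,\E(\Phi-\Psi)_++e+\sqrt{2e\,\E\scal{\mu,f}}.
\]
\end{lemma}

\begin{proof}
Let $W=\scal{\nu,f}$ and let $V\le W^2$ be the double integral in \eqref{eq:uncorr}. Since
$0\le W-\sqrt V\le\sqrt{W^2-V}$, we have $\E[W-\sqrt V]\le e$. By \eqref{eq:uncorr},
\[
\E\big[(\sqrt V-\Psi)^2\mid\Gc\big]\le2\Psi^2-2\Psi\,\E[\sqrt V\mid\Gc]=2\Psi\,\E[W-\sqrt V\mid\Gc].
\]
Applying Cauchy--Schwarz first conditionally and then unconditionally gives
$\E|\sqrt V-\Psi|\le\sqrt{2e\,\E W}$. Hence $\E|W-\Psi|\le e+\sqrt{2e\,\E W}$. Add to this the identities
$\E|\scal{\mu,f}-W|=\E[\scal{\mu,f}-\Psi]$ and $\E|\Psi-\Phi|=\E[\Psi-\Phi]+2\E(\Phi-\Psi)_+$.
\end{proof}

\subsection{The skeleton}\label{sec:skeleton}

Fix $\delta>0$ and a triple $s=(D,x_0,z)$. Choose a sequence of distinct open discs of diameter at most
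$\delta$, with closures in $D$, which forms a locally finite cover of $D$ and is such that $x_0$ lies on
none of the boundary circles. For a path of law $\P_s$, set $\sigma_0=0$ and $\xi_0=x_0$. Given
$\sigma_j$ and $\xi_j$, let $Q_j$ be the first disc of the sequence that contains $\xi_j$, let
$\sigma_{j+1}$ be the first exit time from $Q_j$ after $\sigma_j$, and let $\xi_{j+1}$ be the exit point.
The sequence $(Q_j,\xi_j)$ is the \emph{skeleton}. We call
\[
p_j=(Q_j,\xi_j,\xi_{j+1})\quad\text{the \emph{pieces}, and}\quad r_n=(D,\xi_n,z)\quad\text{the \emph{remainder}.}
\]
By the strong Markov property, given $\xi_0,\dots,\xi_n$, the corresponding portions of the path are
independent with laws $\P_{p_0},\dots,\P_{p_{n-1}},\P_{r_n}$. Almost surely $\sigma_n\uparrow\tau$.
Indeed $Q_{j+1}\ne Q_j$, so by local finiteness a limit of the $\xi_n$ inside $D$ would lie on two of the
circles, and such points form a countable, hence polar, set.

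Now do this for each path of a finite set $S$. Let $\Pi_n(S)$ be the collection of sets $T$ of pieces,
chosen among the first $n$ pieces of each path, that contain at least one piece of every path. Put
\[
m_{S,n}=\sum_{T\in\Pi_n(S)}\psi_T,\qquad\Phi_{S,\delta,n}(f)=\int f(x)\,m^a_{S,n}(x)\,dx .
\]
Call $x\in D_S$ \emph{generic} if it is not a starting point and lies on none of the circles. Almost every
point of $D_S$ is generic. A \emph{test function for $S$} is a continuous $f:\C\to[0,1]$ whose support
is a compact subset of $D_S$ containing no starting point.

\begin{lemma}\label{lem:mean}
For generic $x$ and all $\alpha>0$, $\E\,m^\alpha_{S,n}(x)\uparrow\psi^\alpha_S(x)$ as $n\to\infty$.
Consequently $\E\,\Phi_{S,\delta,n}(f)\uparrow\int f\psi^a_S$ for every test function $f$.
\end{lemma}

\begin{proof}
We drop $x$ from the notation. The function $m_{S,n}$ is the convolution of the $m_{\{s\},n}$, $s\in S$,
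which are independent and increase with $n$. By monotone convergence we may thus take $S=\{s\}$ with
$s=(D,x_0,z)$. Write $m_n=m_{S,n}$ and $h=H^D(\cdot,z)$.

Condition on the skeleton up to $\xi_n=u$, and write $Q=Q_n$, $p=p_n$, $r=r_{n+1}$, $R=\CR(x,D)$ and
$R'=\CR(x,Q)$. The point $\xi_{n+1}$ has density $H^Q(u,\cdot)h/h(u)$. We have
$\int H^Q(x,y)h(y)\,dy=h(x)$ and $\int H^Q(u,y)G^D(y,x)\,dy=(G^D-G^Q)(u,x)$, and the last expression
equals $\log(R/R')$ at $u=x$. Therefore
\begin{gather*}
\E\psi_p^\alpha=\frac{h(x)}{h(u)}G^Q(u,x)R'^\alpha,\qquad
\E\psi_r^\alpha=\frac{h(x)}{h(u)}(G^D-G^Q)(u,x)R^\alpha,\\
\E(\psi_p*\psi_r)^\alpha=\frac{h(x)}{h(u)}G^Q(u,x)\log\frac R{R'}\int_0^\alpha R'^{\alpha-t}R^t\,dt
=\frac{h(x)}{h(u)}G^Q(u,x)(R^\alpha-R'^\alpha),
\end{gather*}
where the terms with $G^Q$ are zero if $x\notin Q$. So $\psi_p+\psi_r+\psi_p*\psi_r$ has conditional mean
$\psi_{r_n}$. Since $m_{n+1}=m_n+\psi_p+m_n*\psi_p$, it follows that $m_n+\psi_{r_n}+m_n*\psi_{r_n}$ is a
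martingale. Thus
\[
0\le\psi_s^\alpha-\E m_n^\alpha=\E\big[\psi_{r_n}^\alpha+(m_n*\psi_{r_n})^\alpha\big]
\le C_\alpha\,\E\Big[q(\xi_n,x)\Big(1+\int_0^\alpha m_\infty^t\,dt\Big)\Big],
\]
where $m_\infty=\lim_n m_n$. The last bracket is integrable because $\E m_\infty\le\psi_s$. As $x$ is
generic, $|\xi_n-x|$ is bounded below by a positive constant. By \eqref{eq:q}, $q(\xi_n,x)$ is then
bounded and tends to zero, and dominated convergence applies.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{th:char}, uniqueness]
Let $(\mu_S)$ satisfy (P1)--(P4), and fix $S\in\Sc$, $\delta$ and $n$. Sample the first $n$ steps of
independent skeletons for the triples of $S$, and let $\Gc$ be the $\sigma$-algebra they generate. The
pieces and remainders form a set $\hat S$, which belongs to $\Sc$ almost surely. Given $\Gc$, sample
$(\mu_T)_{T\subset\hat S}$. Let $\pi:\hat S\to S$ send a piece or a remainder to the triple it comes from.
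Applying (P2) $n$ times to each path shows that the family
\[
\tilde\mu_{S'}=\sum_{T\subset\hat S:\ \pi(T)=S'}\mu_T,\qquad S'\subset S,
\]
has the law of $(\mu_{S'})_{S'\subset S}$.

Let $f$ be a test function for $S'$ with support $K$, and let
$\nu=\sum_{T\in\Pi_n(S')}\mu_T\le\tilde\mu_{S'}$. By (P1), $\E[\scal{\nu,f}\mid\Gc]=\Phi_{S',\delta,n}(f)$,
and $\mu_T$ is carried by the intersection of the discs of $T$. If $T$ and $T'$ share a piece, then
$\mu_T\otimes\mu_{T'}$ is therefore carried by $\{|x-y|\le\delta\}$. If they do not, then $\mu_T$ and
$\mu_{T'}$ are conditionally independent by (P3). So \eqref{eq:uncorr} holds with $\eta=\delta$. Lemmas
\ref{lem:key} and \ref{lem:mean} give
\[
\limsup_{n\to\infty}\E\big|\scal{\tilde\mu_{S'},f}-\Phi_{S',\delta,n}(f)\big|\le e+\Big(2e\int f\psi^a_{S'}\Big)^{1/2},
\qquad e=e_\delta(\mu_{S'},K).
\]
By (P4), $\mu_{S'}\otimes\mu_{S'}$ does not charge the diagonal. Hence $e\to0$ as $\delta\to0$, by
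dominated convergence with dominating variable $\mu_{S'}(K)$.

The joint law of finitely many variables $\scal{\mu_{S'},f}$, $S'\subset S$, is thus the limit of the
joint laws of the corresponding $\Phi_{S',\delta,n}(f)$, which do not depend on the process $\mu$. This
determines the law of $(\mu_{S'})_{S'\subset S}$, because by (P1) each $\mu_{S'}$ is carried by $D_{S'}$
minus the starting points.
\end{proof}

\section{Convergence of thick points: proof of Theorem \ref{th:conv}}\label{sec:conv}

We handle two schemes at once. In both, $\lambda=|\log\eps|\to\infty$, and $\ell_x(t)$ is a continuous
local time that increases only while the path $X$ is in a small set $C_x$.
\begin{itemize}
\item \emph{Brownian scheme.} $X$ is Brownian motion, $C_x=\partial D(x,\eps)$, $\ell_x(t)$ is the local
time of $C_x$ up to time $t$ divided by $2\eps$, and $c=0$.
\item \emph{Walk scheme.} $\eps=1/N$, $X$ is the walk divided by $N$, $C_x=\{\floor{Nx}/N\}$, $\ell_x(t)$
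is the time spent in $C_x$ up to time $t$ divided by $g$, and $c=c_0/g$. Triples are discretised as in
Theorem \ref{th:conv}.
\end{itemize}
Let $\ell^s_x$ be the total local time of the path attached to $s$, and put
\[
\mu_{S,\lambda}(dx)=\lambda e^{a\lambda}I_S(x)\,dx,\qquad
I_S(x)=\mathbf 1\Big\{\sum_{s\in S}\ell^s_x\ge a\lambda^2,\ \ \ell^s_x>0\text{ for all }s\in S\Big\}.
\]
In the Brownian scheme this is $\Mc_{S,\eps}$, except within distance $\eps$ of the boundaries, where
$\Mc_{S,\eps}$ vanishes. In the walk scheme with one path, it is the measure of Theorem \ref{th:conv}
with each atom spread over a square of side $1/N$.

The following upper bounds are proved in Section \ref{sec:diag}, independently of the rest of this
section.

\begin{proposition}\label{prop:diag}
Let $K\subset D_S$ be compact. In both schemes, the following hold for large $\lambda$.
\begin{enumerate}
\item[(i)] $\lambda e^{a\lambda}\,\E I_S(x)\le C\prod_{s\in S}(1+|\log|x-x_s||)$ for $x\in K$. If all the
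paths are free, this holds for all $x$.
\item[(ii)] There is $\kappa=\kappa(a)>0$ such that, if $K$ contains no starting point, then
$e_\eta(\mu_{S,\lambda},K)\le C\eta^\kappa$ whenever $\eps\le\eta\le1/3$.
\end{enumerate}
\end{proposition}

All our estimates on local times come from one observation. Suppose that $h(X_t)+V_t$ is a local
martingale, where $V$ is continuous with finite variation and $h(X)$ is bounded below by a positive
constant on the support of $dV$. Then, by the product rule,
\begin{equation}\label{eq:Z}
Z_t=h(X_t)\exp\Big(\int_0^t\frac{dV_u}{h(X_u)}\Big)\quad\text{is a local martingale.}
\end{equation}

\subsection{First moment estimates}

\begin{lemma}\label{lem:one}
Let $x$ be neither a starting point nor a boundary point for any triple of $S$. In both schemes,
\[
\P(\ell^s_x>0)\to0\quad(s\in S),\qquad\lambda e^{a\lambda}\,\E I_S(x)\to e^{ca}\psi^a_S(x).
\]
In the walk scheme, the domains may be any of those allowed in \textup{(I2)--(I3)}, and the rescaled
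starting and exit points may be any sequences converging to $x_s$ and $z_s$.
\end{lemma}

\begin{proof}
If $x\notin D_s$, then $\ell^s_x=0$ for large $\lambda$ and $\psi_s(x)=0$. So let $x\in D_S$, and
consider first a free path in $D=D_s$. Let $h(u)$ be the expected total local time $\ell_x$ starting from
$u$. Then $h(X_t)+\ell_x(t)$ is a martingale and $h(X_\tau)=0$. With $\beta=c+\log\CR(x,D)$, we have
\[
h(X_0)\to G^D(x_s,x),\qquad h=\lambda+\beta+o(1)\ \text{ uniformly on }C_x .
\]
For the walk this is (I2). For Brownian motion, $h(u)$ is the average of $G^D(u,\cdot)$ over $C_x$, which
equals $G^D(u,x)+\log|u-x|-\log(|u-x|\vee\eps)$.

Let $\alpha\in[0,a]$ and $\rho=\inf\{t:\ell_x(t)>\alpha\lambda^2\}$. The process \eqref{eq:Z} with
$V=\ell_x$ is bounded up to time $\rho\wedge\tau$, and $X_\rho\in C_x$ if $\rho<\tau$. Optional stopping
gives
\[
h(X_0)=\E[Z_\rho;\rho<\tau]=(1+o(1))\,\lambda e^{\alpha(\lambda-\beta)}\,\P(\rho<\tau),
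\]
uniformly in $\alpha$. Conditioning on the exit point weights the event $\{\rho<\tau\}$ by a ratio of
Poisson kernels at $X_\rho$ and $X_0$. This ratio tends to $H^D(x,z_s)/H^D(x_s,z_s)$, by continuity or by
(I3). Hence, uniformly in $\alpha\in[0,a]$,
\begin{equation}\label{eq:tail}
\P(\ell_x^s>\alpha\lambda^2)\sim\lambda^{-1}e^{-(\lambda-c)\alpha}\psi^\alpha_s(x)
\sim\int_\alpha^\infty e^{-(\lambda-c)t}\psi^t_s(x)\,dt .
\end{equation}
Taking $\alpha=0$ gives the first claim. By uniformity, \eqref{eq:tail} also holds with a non-strict
inequality when $\alpha>0$.

Now $\E I_S(x)$ is the mass of $\{\sum_s\alpha_s\ge a\}$ under the product of the laws of the
$\ell^s_x/\lambda^2$ restricted to $(0,\infty)$. Integrating out one coordinate involves only tails at
levels in $[0,a]$. So we may replace these laws, one at a time, by the measures
$e^{-(\lambda-c)t}\psi^t_s(x)\,dt$, at the cost of a factor $1+o(1)$. This yields
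\[
\E I_S(x)\sim\int_a^\infty e^{-(\lambda-c)t}\psi^t_S(x)\,dt\sim\lambda^{-1}e^{-(\lambda-c)a}\psi^a_S(x).\qedhere
\]
\end{proof}

By Proposition \ref{prop:diag}(i) and dominated convergence, it follows that
\begin{equation}\label{eq:mean}
\E\scal{\mu_{S,\lambda},f}\to e^{ca}\int f\psi^a_S\qquad\text{for all }f\in C_c(D_S).
\end{equation}

\subsection{Identification of the limit}

The skeleton of the rescaled walk is defined as in Section \ref{sec:skeleton}, with the same discs. For
fixed $\delta$ and $n$ and large $N$, its first $n$ steps use only a fixed finite family of discs, so
they are completed before the walk is stopped. We say that the skeletons \emph{converge} if, in these
$n$ steps, the discs eventually agree with those of a Brownian skeleton and the points converge to its
points. In the Brownian scheme the skeleton does not depend on $\lambda$, so it converges trivially.

\begin{proposition}\label{prop:approx}
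Let $f$ be a test function for $S$. For each $\delta$ and $n$, take any coupling in which the first $n$
steps of the skeletons converge in probability, and compute $\Phi_{S,\delta,n}(f)$ from the limiting
skeleton. Then
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\limsup_{\lambda\to\infty}\
\E\big|\scal{\mu_{S,\lambda},f}-e^{ca}\Phi_{S,\delta,n}(f)\big|=0 .
\]
\end{proposition}

\begin{proof}
Fix $\delta\le1/6$ and $n$, and write $\Phi=e^{ca}\Phi_{S,\delta,n}(f)$. By passing to subsequences, we
may assume that the skeletons converge almost surely. Let $\Gc$ be generated by the first $n$ steps of
the skeletons at level $\lambda$. Define $\nu\le\mu_{S,\lambda}$ like $\mu_{S,\lambda}$, but with each
path stopped at its time $\sigma_n$, and put $\Psi_\lambda=\E[\scal{\nu,f}\mid\Gc]$.

Given $\Gc$, the pieces are independent, and the density of $\nu$ at $x$ depends only on the pieces whose
closed disc meets $C_x$. For large $\lambda$, two points at distance more than $2\delta$ therefore have
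conditionally independent densities. So \eqref{eq:uncorr} holds with $\eta=2\delta$.

Decomposing according to the set $T$ of pieces with positive local time at $x$, the conditional mean of
the density of $\nu$ at $x$ is
\[
\sum_{T\in\Pi_n(S)}\lambda e^{a\lambda}\,\E[I_T(x)\mid\Gc]\prod_{p\notin T}\P(\ell^p_x=0\mid\Gc).
\]
By Lemma \ref{lem:one} applied to the pieces, this tends to $e^{ca}m^a_{S,n}(x)$ for every generic $x$.
Fatou's lemma gives $\liminf_\lambda\Psi_\lambda\ge\Phi$, and hence $\E(\Phi-\Psi_\lambda)_+\to0$ by
dominated convergence. Lemma \ref{lem:key}, \eqref{eq:mean} and Proposition \ref{prop:diag}(ii) now give
\[
\limsup_{\lambda\to\infty}\E|\scal{\mu_{S,\lambda},f}-\Phi|
\le e^{ca}\Big(\int f\psi^a_S-\E\,\Phi_{S,\delta,n}(f)\Big)+C\delta^{\kappa/2},
\]
with $C$ independent of $\delta$ and $n$. We conclude with Lemma \ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
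In the Brownian scheme, Proposition \ref{prop:approx} shows that $\scal{\mu_{S,\lambda},f}$ is Cauchy in
$L^1$ for every test function $f$. The same holds for every $f\in C_c(D_S)$, since by Proposition
\ref{prop:diag}(i) small neighbourhoods of the starting points have uniformly small expected mass. So
$\Mc_{S,\eps}$ converges in probability, for the vague topology on $D_S$, to a random measure $\Mc_S$.
By \eqref{eq:mean} and Proposition \ref{prop:approx}, for all test functions $f$,
\begin{equation}\label{eq:M}
\E[\Mc_S(dx)]=\psi^a_S(x)\,dx,\qquad
\lim_{\delta\to0}\limsup_{n\to\infty}\E\big|\scal{\Mc_S,f}-\Phi_{S,\delta,n}(f)\big|=0 .
\end{equation}
In particular $\Mc_S$ is finite. For weak convergence it remains to see that no mass escapes to
$\partial D_S$. This follows from Proposition \ref{prop:diag}(i) for free paths, and from Lemma
\ref{lem:boundary} in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
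Let $S=\{(U,x_0,z)\}$, where $z$ is a nice point or $*$. We first check that the first $n$ steps of the
skeleton converge in law. By the theorems of Donsker and Skorokhod, we may assume that the free rescaled
walk, sped up by $2N^2$, converges locally uniformly to Brownian motion. Almost surely, Brownian motion
leaves $\overline{Q_j}$ immediately after hitting $\partial Q_j$, and $\xi_{j+1}$ lies on no circle other
than $\partial Q_j$. By induction on $j$, the skeletons converge. Conditioning on the exit point
multiplies the law of the first $n$ steps by the ratio of Poisson kernels at $\xi_n$ and $\xi_0$, which
converges uniformly by (I3). So the conditioned skeletons converge in law too.

Skorokhod's theorem thus provides the couplings required in Proposition \ref{prop:approx}. Together with
\eqref{eq:M}, that proposition shows that
\[
\scal{\mu_{S,\lambda},f}\to e^{c_0a/g}\scal{\Mc_S,f}\quad\text{in law}
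\]
for every test function $f$. By Proposition \ref{prop:diag}(i), this extends to all nonnegative
$f\in C_c(U)$ and, when $z=*$, to all nonnegative bounded continuous $f$. By the same bound and local
uniform continuity of $f$, spreading the atoms over squares of side $1/N$ does not affect the limit.
Convergence in law for each such $f$ is equivalent to convergence in law for the vague, respectively
weak, topology \cite[Chapter 4]{Kal17}.
\end{proof}

\begin{remark}\label{rem:joint}
Suppose that the stopped walks, rescaled and sped up by $2N^2$, are coupled with a path of law
$\P_{(U,x_0,z)}$ so as to converge to it uniformly in probability. Then the skeletons converge for all
$\delta$ and $n$ in this one coupling. The proof above shows that the integrals of $f\in C_c(U)$ in
Theorem \ref{th:conv} converge in $L^1$, to $e^{c_0a/g}$ times the integral of $f$ against the chaos of
that path.
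\end{remark}

\section{Mass near the diagonal: proof of Proposition \ref{prop:diag}}\label{sec:diag}

We bound the larger measure
\[
\bar\mu(dx)=\lambda e^{a\lambda}\,\mathbf 1\Big\{\sum_{s\in S}\ell^s_x\ge a\lambda^2\Big\}\,dx .
\]

\paragraph{Step 1: removing the conditioning.}
The quantities whose means we must bound are nondecreasing functions $F\ge0$ of the local times
$(\sum_s\ell^s_x)_{x\in K}$. Freeze all paths but one, and let $F(t)$ be the value of $F$ when that path
is stopped at time $t$. For $u\ge0$ let $\rho=\inf\{t:F(t)>u\}$. Since $F(t)$ changes only while the path
is within $3\eps$ of $K$, we have $\{F>u\}=\{\rho<\tau\}$. On this event, $X_\rho$ is the starting point
or is within $3\eps$ of $K$. Conditioning on the exit point weights the event by the ratio of Poisson
kernels at $X_\rho$ and $X_0$, which is at most $C$, by continuity or by (I3). Integrating over $u$, we
see that conditioning this path multiplies $\E F$ by at most $C$. We may thus assume that all paths are
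free.

Run the paths one after another to form a single process $X$, with filtration $(\Fc_t)$ and local times
$\ell_x(t)$. Let
\[
T_x=\inf\{t:\ell_x(t)\ge a\lambda^2\}\in(0,\infty].
\]
Then $\bar\mu(dx)=\lambda e^{a\lambda}\ind{T_x<\infty}\,dx$, and $X_{T_x}\in C_x$ when $T_x<\infty$.

\paragraph{Step 2: the supermartingales.}
In the Brownian scheme and the walk scheme respectively, define
\[
\gamma_x(u)=A-\log(|u-x|\vee\eps),\qquad\gamma_x(u)=A+\lambda-\mathfrak a(Nu-\floor{Nx})/g .
\]
The constant $A>0$ is chosen so that $\gamma_x(u)\ge1$ for $x$ and $u$ in a fixed disc containing the
closures of all the domains. By Tanaka's formula or by (I1), $\gamma_x(X_t)+\ell_x(t)$ is a local
martingale along each path, and
\begin{equation}\label{eq:gamma}
\gamma_x(u)=-\log(|u-x|\vee\eps)+O(1),\qquad\gamma_x=\lambda+A\ \text{ on }C_x .
\end{equation}

For an integer $1\le k\le\lambda$, the function $\gamma_x\wedge k$ is superharmonic. So
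$(\gamma_x\wedge k)(X_t)+\ell_{x,k}(t)$ is a local martingale along each path, for a continuous
nondecreasing process $\ell_{x,k}$ started at $0$. Moreover
\begin{equation}\label{eq:supp}
\ell_{x,k}\ \text{ increases only while }\ \gamma_x(X_t)=k+O(1).
\end{equation}
Indeed, for Brownian motion $\ell_{x,k}$ is the normalised local time of the circle $\{\gamma_x=k\}$. For
the walk, $\gamma_x\wedge k$ is harmonic at a vertex unless $\gamma_x-k$ takes both signs among that
vertex and its neighbours, and $\gamma_x$ has bounded increments.

Let $h\ge1$ be a linear combination of the functions $\gamma_x$ and $\gamma_x\wedge k$, for various $x$.
Let $V$ be the same combination of the $\ell_x$ and $\ell_{x,k}$, and define $Z$ by \eqref{eq:Z}. Along
each path, $Z$ is a positive local martingale, hence a supermartingale. When a new path $s$ begins, $Z$
is multiplied by at most $h(x_s)$, because $h\ge1$. (For the walk, read $\floor{Nx_s}/N$ for $x_s$.) So,
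with $\Gamma=\prod_sh(x_s)$, all stopping times $T\le T'$ satisfy
\begin{equation}\label{eq:os}
\E[Z_T;T<\infty]\le\Gamma,\qquad\E[Z_{T'};T'<\infty\mid\Fc_T]\le\Gamma Z_T\ \text{ on }\{T<\infty\}.
\end{equation}
We will often use that $\lambda^2/(\lambda+u)\ge\lambda-u$.

\paragraph{Step 3: one point.}
Take $h=\gamma_x$. On $\{T_x<\infty\}$ we have $Z_{T_x}\ge\lambda e^{a\lambda-aA}$. Thus
\[
\lambda e^{a\lambda}\,\P(T_x<\infty)\le C\prod_s\gamma_x(x_s),
\]
which proves (i). From now on $K$ contains no starting point and $x,y\in K$, so that $\Gamma\le C$ for
each $h$ below.

Fix $b\in(a,2)$ and $\theta>0$ such that $\kappa_1=\theta\big(\frac b{1+\theta}-a\big)>0$. Say that $x$ is
\emph{$k$-bad} if $T_x<\infty$ and $\ell_{x,k}(T_x)>bk^2$. Take $h=\gamma_x+\theta(\gamma_x\wedge k)$. By
\eqref{eq:gamma} and \eqref{eq:supp}, if $x$ is $k$-bad then
\[
Z_{T_x}\ge\lambda\exp\Big(\frac{a\lambda^2}{\lambda+A+\theta k}+\frac{\theta bk^2}{(1+\theta)k+C}\Big)
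\ge C^{-1}\lambda e^{a\lambda+\kappa_1k}.
\]
Hence
\begin{equation}\label{eq:bad}
\lambda e^{a\lambda}\,\P(x\text{ is $k$-bad})\le Ce^{-\kappa_1k}.
\end{equation}

\paragraph{Step 4: two points.}
Let $|x-y|\le1/3$ and $k=\floor{-\log(|x-y|\vee\eps)}$. We claim that
\begin{equation}\label{eq:two}
\lambda^2e^{2a\lambda}\,\P(T_x\le T_y<\infty,\ x\text{ is not $k$-bad})\le Cke^{bk}.
\end{equation}
Consider the event
\[
E=\{T_x<\infty,\ T_x\le T_y,\ \ell_{x,k}(T_x)\le bk^2\}\in\Fc_{T_x}.
\]
By \eqref{eq:gamma}, $\gamma_y=k+O(1)$ on $C_x$ and $\gamma_x=k+O(1)$ on $C_y$.

Up to time $T_x$, use
\[
h=\gamma_y+(\gamma_x-k)_+=\gamma_x+\gamma_y-\gamma_x\wedge k,\qquad V=\ell_x+\ell_y-\ell_{x,k}.
\]
Then $h=\lambda+O(1)$ on $C_x\cup C_y$. When $\ell_{x,k}$ increases, $X$ is within $Ce^{-k}$ of $x$, and
hence of $y$, so that $h\ge\gamma_y\ge(k-C)\vee1$. On $E$ we also have $\ell_y(T_x)\le a\lambda^2$.
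Therefore, on $E$,
\[
Z_{T_x}\ge(\lambda-C)\exp\Big(\frac{a\lambda^2+\ell_y(T_x)}{\lambda+C}-\frac{bk^2}{(k-C)\vee1}\Big)
\ge C^{-1}\lambda\,e^{a\lambda+\ell_y(T_x)/\lambda-bk},
\]
and \eqref{eq:os} gives
\begin{equation}\label{eq:stage1}
\E\big[e^{\ell_y(T_x)/\lambda};E\big]\le C\lambda^{-1}e^{-a\lambda+bk}.
\end{equation}

Between times $T_x$ and $T_y$, use $h=\gamma_y$. On $E$ we now have $Z_{T_x}\le Cke^{\ell_y(T_x)/\lambda}$,
while $Z_{T_y}\ge\lambda e^{a\lambda-aA}$ if $T_y<\infty$. By \eqref{eq:os},
\begin{equation}\label{eq:stage2}
\P(T_y<\infty\mid\Fc_{T_x})\le Ck\lambda^{-1}e^{-a\lambda}\,e^{\ell_y(T_x)/\lambda}\qquad\text{on }E .
\end{equation}
Integrating \eqref{eq:stage2} over $E$ and using \eqref{eq:stage1} proves \eqref{eq:two}.

\paragraph{Step 5: conclusion.}
Let $\eps\le\eta\le1/3$. Let $\mathcal B$ be the set of $x\in K$ that are $k$-bad for some integer $k$
with $\floor{\log(1/\eta)}\le k\le\lambda$. Summing \eqref{eq:bad} over $k$ gives
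$\E\bar\mu(\mathcal B)\le C\eta^{\kappa_1}$. Let $R$ be the $\bar\mu\otimes\bar\mu$-mass of the pairs in
$(K\setminus\mathcal B)^2$ at distance at most $\eta$. By \eqref{eq:two} and the symmetry between $x$ and
$y$,
\[
\E R\le C\iint_{K^2}\ind{|x-y|\le\eta}\,|x-y|^{-b}\log\frac1{|x-y|}\,dx\,dy\le C\eta^{2-b}\log\frac1\eta,
\]
because $b<2$. The remaining pairs have mass at most $2\bar\mu(K)\bar\mu(\mathcal B)$, and
$\E\bar\mu(K)\le C$ by Step 3. By Cauchy--Schwarz,
\[
e_\eta(\bar\mu,K)\le\sqrt{\E R}+\sqrt{2\,\E\bar\mu(K)\,\E\bar\mu(\mathcal B)}\le C\eta^\kappa
\]
for any $0<\kappa<\frac12\min(2-b,\kappa_1)$. This proves (ii).\qed

\appendix

\section{The chaos satisfies the axioms}\label{app}

We work in the Brownian scheme. We first complete the proof of Proposition \ref{prop:exist} for
conditioned paths.

\begin{lemma}\label{lem:boundary}
As the compact set $K$ increases to $D_S$, $\limsup_{\eps\to0}\E\,\Mc_{S,\eps}(\C\setminus K)$ tends to zero.
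\end{lemma}

\begin{proof}
Let $D(x,\eps)\subset D_S$. For $s\in S$, let $h_s(u)$ be $1$ plus the expected total local time $\ell_x$
under $\P_{(D_s,u,z_s)}$. Then $h_s(X_t)+\ell_x(t)$ is a martingale under $\P_s$, and $h_s(u)-1$ is the
average of $q(u,\cdot)$ over $C_x$. By \eqref{eq:q}, $h_s\le\gamma_x+C$. If $x$ is at distance at least
$\sqrt\eps$ from $\partial D_s$, then $h_s\ge\lambda/C$ on $C_x$, by Harnack's inequality and the bound
$G^{D_s}\ge G^{D(x,\sqrt\eps)}$.

Repeat the first argument of Step 3, using $h_s$ along the conditioned path $s$. This gives the bound of
Proposition \ref{prop:diag}(i), with a uniform constant, for all $x$ at distance at least $\sqrt\eps$
from the boundaries. For the other $x$, using only $h_s\ge1$, it gives $\lambda$ times that bound. These
points cover an area $O(\sqrt\eps)$, so their contribution vanishes as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}, existence]
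Property (P1) is part of \eqref{eq:M}, and (P3) holds because the paths are independent. Proposition
\ref{prop:diag}(ii) and Fatou's lemma show that $\Mc_S\otimes\Mc_S$ does not charge the diagonal of any
compact subset of $D_S$ free of starting points. Together with (P1), this gives (P4).

For (P2), cut the path of $s$ at its exit from $D'$, and work conditionally on $Y$. The two parts are
independent with laws $\P_{s'}$ and $\P_{s''}$; the second is trivial if $Y=z$. Since
$\ell_x^s=\ell_x^{s'}+\ell_x^{s''}$, for $T=T_0\cup\{s\}$ we have
\[
I_T(x)=I_{T_0\cup\{s'\}}(x)\,\ind{\ell_x^{s''}=0}+I_{T_0\cup\{s''\}}(x)\,\ind{\ell_x^{s'}=0}+I_{T_0\cup\{s',s''\}}(x).
\]
Multiply by $\lambda e^{a\lambda}f(x)$, where $f\in C_c(D_T\setminus\partial D')$, and integrate. Removing
the factor $\ind{\ell_x^{s''}=0}$ causes an error whose conditional $L^1$ norm is at most
\[
\int|f(x)|\,\lambda e^{a\lambda}\,\E\big[I_{T_0\cup\{s'\}}(x)\mid Y\big]\,\P(\ell^{s''}_x>0\mid Y)\,dx .
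\]
This tends to zero by Proposition \ref{prop:diag}(i), Lemma \ref{lem:one} and dominated convergence. The
factor $\ind{\ell_x^{s'}=0}$ is removed in the same way. Letting $\lambda\to\infty$, we find that almost
surely, for every $T\subset S$ containing $s$,
\[
\Mc_T=\Mc_{T_0\cup\{s'\}}+\Mc_{T_0\cup\{s''\}}+\Mc_{T_0\cup\{s',s''\}}
\]
on $D_T\setminus\partial D'$. By (P1), none of these measures charges the complement of that set.
\end{proof}

\end{document}
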